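\documentclass{amsart}
\usepackage{amsmath,amssymb}
\input xy
\xyoption{all}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{C-groups of high rank for the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for large $n$, a C-group for the alternating group $A_n$ has rank at most $3(n-1)/4$. Using the affine group $AGL(3,2)$, we show that this bound is attained when $n\equiv 1\pmod 8$. The C-rank of $A_n$ is thereby determined exactly for half of the large values of $n$, and to within one for the others. We also construct regular hypertopes of rank $4(n-1)/7$ for $A_n$ when $n\equiv1\pmod 7$, so the bound $(n-1)/2$ for regular polytopes does not extend to hypertopes.
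\end{abstract}
\maketitle

\noindent \textbf{2020 Math Subj. Class:} 20B30, 20D06, 51E24, 52B11.

\section{Introduction}

In 2000, Whiston~\cite{Wh} proved that the largest independent generating sets of $S_n$ and $A_n$ have sizes $n-1$ and $n-2$ respectively. Those of $S_n$ were classified by Cameron and Cara~\cite{CC}, and those of $A_n$ were studied by Nguyen~\cite{Ng}. For $S_n$ the maximum is attained by a Coxeter group. It is therefore also the highest rank of a C-group, of a regular hypertope and of a regular polytope for $S_n$. Fernandes and Leemans classified the polytopes~\cite{FL1}, and then the C-groups and hypertopes~\cite{FL2}, of ranks $n-1$ and $n-2$.

The alternating groups behave differently. In 2012, Fernandes, Leemans and Mixer~\cite{FLM1} constructed string C-groups of rank $\lfloor (n-1)/2\rfloor$ for $A_n$. In 2017, with Cameron~\cite{CFLM}, they proved that no higher rank occurs when $n\geq 12$. Recently, Anzanello, Fernandes and Spiga~\cite{AFS} kept the linear diagram and weakened the intersection property to independence. The highest rank then rises to about $3n/5$.

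Here we keep the intersection property and allow any diagram, as was done for $S_n$ in~\cite{FL2}. The results above place the C-rank of $A_n$ between $\lfloor (n-1)/2\rfloor$ and $n-2$, and we know of no better bounds in the literature. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq 2^{21}$ and let $r$ be the C-rank of $A_n$. Then
\[
n-1-2\left\lceil\frac{n-1}{8}\right\rceil\;\leq\; r\;\leq\;\left\lfloor\frac{3(n-1)}{4}\right\rfloor .
\]
The two bounds are equal if $n\equiv 0,1,6,7\pmod 8$, and differ by one otherwise.
\end{theorem}

The lower bound holds as soon as $n\geq 50$. The upper bound holds for all $n\geq 9$ provided the maximal parabolic subgroups are intransitive. The large threshold, which we have not tried to optimise, serves only to exclude transitive ones.

The upper bound applies in particular to regular hypertopes. Our second result shows that these also go well beyond the ranks available to polytopes.

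\begin{theorem}\label{hyper}
For every $t\geq 1$, the group $A_{7t+1}$ is the automorphism group of a regular hypertope of rank $4t$.
\end{theorem}

We do not determine the highest rank of a regular hypertope for $A_n$. For large $n\equiv 1\pmod 7$ it lies between $4(n-1)/7$ and $3(n-1)/4$.

The proofs combine permutation group theory with an analysis of permutation representation graphs. We borrow the idea of following the edges between different orbits of a maximal parabolic subgroup from the theory of fracture graphs and splits~\cite{FLM2,CFLM,CFL}. The arguments of those papers rest on the commuting relations of a linear diagram. We obtain the commuting relations we need from the intersection property instead. The classification of finite simple groups is used through the results quoted in Section~\ref{back}.

Section~\ref{back} contains the background material. Section~\ref{construction} gives the C-groups that realise the lower bound. The upper bound is proved in Section~\ref{transitive} when some maximal parabolic subgroup is transitive, and in Section~\ref{intransitive} when none is. Section~\ref{proof} completes the proofs of both theorems.

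\section{Background}\label{back}

\subsection{C-groups and regular hypertopes}

Let $G$ be a group generated by a set $S$ of involutions. The pair $\Gamma=(G,S)$ is a \emph{C-group of rank $|S|$} if it has the \emph{intersection property}
\[
\gen{K}\cap\gen{K'}=\gen{K\cap K'}\qquad\text{for all }K,K'\subseteq S.
\]
The set $S$ is then \emph{independent}: none of its elements is generated by the others. The \emph{maximal parabolic subgroups} are the groups $\Gamma_x=\gen{S\setminus\{x\}}$, $x\in S$. The \emph{C-rank} of $G$ is the highest rank of a C-group $(G,S)$. To prove the intersection property, it is enough to find subgroups $M_x$ of $G$ such that
\begin{equation}\label{crit}
\gen{K}=\bigcap_{x\in S\setminus K}M_x\qquad\text{for all }K\subseteq S.
\end{equation}
In that case $M_x=\Gamma_x$.

A \emph{regular hypertope} is a thin, residually connected, flag-transitive incidence geometry. Its type-preserving automorphisms form a C-group of the same rank~\cite[Theorem 4.1]{FLW}. Conversely, a C-group $\Gamma$ gives an incidence system whose elements of type $x$ are the right cosets of $\Gamma_x$, two cosets being incident when they meet. The group $G$ is flag-transitive on this system exactly when every family of pairwise incident cosets has a common element.

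\begin{proposition}\cite[Theorem 4.6]{FLW}\label{FT}
If a C-group $(G,S)$ is flag-transitive on its coset incidence system, then this system is a regular hypertope with automorphism group $G$.
\end{proposition}

\subsection{Permutation groups}

Permutations act on the right. We write $\Alt(\Delta)$ for the alternating group on $\Delta$, extended to fix all other points. By a theorem of Jordan, a primitive group of degree $m$ containing a transposition or a $3$-cycle contains $A_m$. We use the list of primitive groups of degree at most $50$ in~\cite{BL}, and the next two theorems.

\begin{theorem}\label{chains}
An independent subset of $S_d$ has at most $d-1$ elements~\cite{Wh}. For $d\geq2$, a chain of subgroups of $S_d$ has length at most $3d/2-1$~\cite{CST}.
\end{theorem}

\begin{theorem}\cite{Ma}\label{maroti}
Let $P$ be a primitive group of degree $m$ not containing $A_m$. Then $|P|<50\,m^{\sqrt m}$, and one of the following holds:
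\begin{enumerate}
\item $A_k^l\leq P\leq S_k\wr S_l$, where $S_k$ acts on $j$-subsets and $m=\binom kj^l$;
\item $P$ is a Mathieu group of degree $11$, $12$, $23$ or $24$;
\item $|P|<m^{1+\lfloor\log_2m\rfloor}$.
\end{enumerate}
\end{theorem}

\subsection{Permutation representation graphs}

Let $S$ be a set of involutions acting on $\Omega$. Its \emph{permutation representation graph} has vertex set $\Omega$, and an \emph{$x$-edge} $\{\alpha,\alpha x\}$ whenever $x\in S$ moves $\alpha$. A \emph{$2$-transposition} is an involution with exactly two edges. An orbit or a component is \emph{nontrivial} if it has more than one point. A set $\Delta$ is \emph{full} for a group $H$ if $\Alt(\Delta)\leq H$.

\begin{lemma}\label{young}
Let $K$ be a set of $2$-transpositions and let $H=\gen K$.
\begin{enumerate}
\item If $H$ contains a $3$-cycle, the orbit containing its support is full. In particular, if the supports of two elements of $K$ share exactly one point, the orbit of that point is full.
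\item Join two nontrivial orbits when some element of $K$ has an edge in each, and suppose that the resulting graph is connected. Suppose also that there is a family of full orbits, called \emph{hubs}, such that each element of $K$ has an edge in a hub. Then $H$ consists of all even permutations preserving every orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Delta$ be a maximal full set containing the support of the $3$-cycle. An element $x$ of $K$ maps at most two points out of $\Delta$. Hence $\Delta x$ meets $\Delta$, so $\Delta\cup\Delta x$ is full and $\Delta x=\Delta$. For the second statement, the commutator of the two elements is a $3$-cycle.

(2) Let $O$ be an orbit of size at least $3$ that is not a hub. It contains an $x$-edge and a $y$-edge with one common point, and the other edges of $x$ and $y$ lie in hubs. So $(xy)^2$ is a $3$-cycle on $O$, is even on each hub, and is trivial elsewhere. Since the hubs are full, $H$ contains that $3$-cycle. Thus all orbits are full. By connectedness, $H$ realises every choice of signs on the nontrivial orbits whose product is $+1$.
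\end{proof}

\section{C-groups of rank $3(n-1)/4$ for $A_n$}\label{construction}

Consider the following six permutations of $\{0\}\cup B$, where $B=\{1,\ldots,8\}$:
\begin{gather*}
a=(1\,2)(3\,4),\qquad b=(1\,3)(2\,4),\qquad w=(0\,5)(4\,8),\\
x_1=(1\,5)(4\,8),\qquad x_2=(2\,6)(4\,8),\qquad x_3=(3\,7)(4\,8).
\end{gather*}
$$\xymatrix{
*+[o][F]{0}\ar@{-}[r]^{w} & *+[o][F]{5}\ar@{-}[r]^{x_1} & *+[o][F]{1}\ar@{-}[r]^{a}\ar@{-}[d]_{b} & *+[o][F]{2}\ar@{-}[rr]^{x_2}\ar@{-}[d]^{b} && *+[o][F]{6}\\
& *+[o][F]{7}\ar@{-}[r]_{x_3} & *+[o][F]{3}\ar@{-}[r]_{a} & *+[o][F]{4}\ar@{=}[rr]_{w,\,x_1,\,x_2,\,x_3} && *+[o][F]{8}}$$
Identify $1,\ldots,8$ with the vectors $000$, $010$, $100$, $110$, $001$, $011$, $101$, $111$ over $\mathbb F_2$. Then $a,b,x_1,x_2,x_3$ belong to the subgroup $AGL(3,2)$ of $\Alt(B)$. Put
\begin{gather*}
\Delta_a=\{2,4,6,8\},\qquad \Delta_b=\{3,4,7,8\},\qquad \Delta_w=B,\\
\Delta_{x_1}=B\setminus\{5\},\qquad \Delta_{x_2}=\{6\},\qquad \Delta_{x_3}=\{7\}.
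\end{gather*}

Now take $t$ copies of this configuration, sharing the point $0$ and disjoint otherwise. Let $S$ be the resulting set of $6t$ involutions on $8t+1$ points. We write $B_s$ and $w_s$ for $B$ and $w$ in the $s$-th copy. Each $\Delta_x$ is preserved by all generators other than $x$. The figure also shows the following.
\begin{itemize}
\item[($*$)] If a shortest path between two points uses an edge other than a copy of $\{4,8\}$, and this edge has label $x$, then $\Delta_x$ separates the two points.
\end{itemize}

\begin{lemma}\label{affine}
Let $K\subseteq K_0=\{a,b,x_1,x_2,x_3\}$. Then $\gen K$ is the group $P_K$ of all elements of $AGL(3,2)$ preserving $\Delta_x$ for every $x\in K_0\setminus K$.
\end{lemma}
\begin{proof}
Clearly $\gen K\leq P_K$. We use induction on $|K|$. Suppose that $K$ contains no $x_i$. Then $P_K$ fixes $5$, $6$ and $7$, so it lies in the pointwise stabiliser $\gen{a,b}$ of the plane $\{5,6,7,8\}$. In this group the stabilisers of $\Delta_a$ and $\Delta_b$ are $\gen b$ and $\gen a$, and the claim follows.

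Suppose that $x_i\in K$. The stabiliser of the point $i+4$ in $P_K$ is $P_{K\setminus\{x_i\}}$, which lies in $\gen K$ by induction. Since $\{4,8\}$ is an $x_i$-edge, ($*$) shows that this point has the same orbit under $P_K$ as under $\gen K$. Hence $P_K=\gen K$.
\end{proof}

\begin{proposition}\label{lower}
The pair $(A_{8t+1},S)$ is a C-group of rank $6t$. For every $n\geq 50$, there is a C-group of rank $n-1-2\lceil (n-1)/8\rceil$ for $A_n$.
\end{proposition}
\begin{proof}
Let $M_x$ be the stabiliser of $\Delta_x$ in $A_{8t+1}$. When $x=w_s$, we also require the elements of $M_x$ to act on $B_s$ as affine maps. We verify~\eqref{crit}, in which the inclusion from left to right is clear.

Let $K\subseteq S$, and let $g\in M_x$ for all $x\notin K$. If $w_s\notin K$, the restriction of $g$ to $B_s$ belongs to $\gen K$ by Lemma~\ref{affine}. So we may assume that $g$ is trivial on every such $B_s$. Let $K'$ consist of the elements of $K$ from the remaining copies. In these copies $\{4,8\}$ is an edge of $K'$, so $g$ preserves the orbits of $\gen{K'}$ by~($*$).

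We apply Lemma~\ref{young}(2) to $K'$, taking as hubs the orbits of the points $4$ of these copies. A hub either has size two, or contains the point $4$ of a copy in which $a$ or $b$ belongs to $K'$. The supports of $a$ and $b$ meet that of $w$ only in $4$, so each hub is full. Every generator has an edge at the point $4$ of its copy. Finally, through $w_s$, every hub equals or is joined to the orbit of $0$. Hence $g\in\gen{K'}$. This proves~\eqref{crit}, and the case $K=S$ gives $\gen S=A_{8t+1}$.

For $n\geq 50$, write $n=8t+1-u$ with $0\leq u\leq 7$, so that $t\geq u$. Delete $x_2$ from $u$ of the copies. By~\eqref{crit}, the remaining $6t-u=n-1-2t$ involutions generate the pointwise stabiliser of $u$ points, which is $A_n$. They inherit the intersection property.
\end{proof}

\section{Bounding the rank when a maximal parabolic subgroup is transitive}\label{transitive}

The following lemma is needed both here and in the next section.

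\begin{lemma}\label{trans}
Let $P$ be a transitive group of degree $m$, not containing $A_m$, and generated by a set $T$ of involutions. Let $x\in T$. Then $x$ belongs to a subset of $T$ that generates a transitive group and has size at most $3m/4-1$. If $P$ is imprimitive, the subset can be chosen of size at most $m/2$.
\end{lemma}
\begin{proof}
Note that $m\geq4$. If a subset of $T$ generates an intransitive group, we can add an element of $T$ that reduces the number of orbits. The same holds for the action on a block system.

Suppose that $P$ preserves $l>1$ blocks of size $k>1$. Choose at most $l-1$ generators that are transitive on the blocks, starting with $x$ if $x$ moves a block. They have at most $k$ orbits on points. If they have exactly $k$, each orbit meets each block once. So if $x$ fixes every block, we can add it and be left with at most $k-1$ orbits. In either case we reach a transitive group with at most $k+l-2$ generators, including $x$. Moreover $k+l-2\leq m/2\leq 3m/4-1$.

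Now let $P$ be primitive, and let $x$ move $\mu$ points. If $\mu=m$, then $m/2$ generators suffice. Otherwise some $y\in T$ maps a point moved by $x$ to a point fixed by $x$. If $\gen{x,y}$ had only one orbit fewer than $\gen x$, it would have one orbit of size $3$ and all others of size at most $2$. Then $(xy)^2$ would be a $3$-cycle. So $\gen{x,y}$ has at most $m-\mu/2-2$ orbits, and $m-1-\mu/2$ generators suffice. This is enough if $\mu\geq m/2$. That is the case for $m\leq 8$, as $\mu\geq 4$. By~\cite{BL}, it is also the case for $9\leq m\leq 12$, where $\mu\geq 6$, and for $m=16$, where $P$ is affine.

For the other degrees, start with $x$ and add generators that reduce the number of orbits. This gives a chain of subgroups, so it is enough to show that chains in $P$ have length at most $3m/4-1$. For $m\leq 45$, Table~\ref{primes} bounds the number $\nu$ of prime factors of $|P|$, counted with multiplicity, and in each column $\nu\leq 3m/4-1$.

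\begin{table}[ht]
\begin{tabular}{c|ccccccc}
$m$ & $13,14$ & $15$ & $17$--$20$ & $21$--$23$ & $24$ & $25$--$31$ & $32$--$45$\\
\hline
$\nu\leq$ & $8$ & $10$ & $9$ & $13$ & $17$ & $15$ & $20$
\end{tabular}
\medskip
\caption{Prime factors of the orders of primitive groups, from~\cite{BL}.}\label{primes}
\end{table}

For $m\geq 46$ we use Theorem~\ref{maroti}. In case (1), $P$ embeds in $S_{kl}$ with $kl\leq m/2$, and Theorem~\ref{chains} applies. In case (3), we have $\log_2|P|<(1+\lfloor\log_2m\rfloor)\log_2m\leq 3m/4-1$.
\end{proof}

The next proof uses Babai's method of distinguishing sets~\cite{Ba}.

\begin{proposition}\label{proptrans}
Let $n\geq 2^{21}$ and let $\Gamma=(A_n,S)$ be a C-group of rank $r$. If some maximal parabolic subgroup is transitive, then $r\leq 3(n-1)/4$.
\end{proposition}
\begin{proof}
Suppose that $r>3(n-1)/4$, and put $\lambda=\log_2n$. Let $K\subset S$ be a minimal subset generating a transitive group, and let $N=S\setminus K\neq\emptyset$. For $x\in N$, the group $\Gamma_x$ is a transitive proper subgroup of $A_n$ of order at least $2^{r-1}>50\,n^{\sqrt n}$. By Theorem~\ref{maroti} it is imprimitive. Choose a nontrivial block system $\mathcal B_x$ for it. As $\gen K$ is also imprimitive, Lemma~\ref{trans} gives $|K|\leq n/2$. Hence $|N|\geq n/5$.

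We claim that two distinct points $\alpha,\beta$ lie in a common block of $\mathcal B_x$ for at most $\lambda$ elements $x\in N$. For $V\subseteq N$, consider the finest $\gen{K\cup V}$-invariant partition in which $\alpha$ and $\beta$ lie together. If it has more than one block, some generator does not preserve it. Adding this generator to $V$ at least doubles the block size. So the partition has a single block for some $V$ with $|V|\leq\lambda$. For $x\in N\setminus V$, the system $\mathcal B_x$ is $\gen{K\cup V}$-invariant and therefore separates $\alpha$ from $\beta$. This proves the claim.

Choose $U\subset N$ of size $\lfloor |N|/2\rfloor$, and let $H=\gen{S\setminus U}$. Then $|H|\geq 2^{n/10}$, and $H$ preserves $\mathcal B_x$ for all $x\in U$. For $\alpha\neq\beta$, let $D(\alpha,\beta)$ be the set of points $\gamma$ such that no element of $H$ fixes $\gamma$ and maps $\alpha$ to $\beta$. At least $|U|-\lambda$ of the systems $\mathcal B_x$ with $x\in U$ separate $\alpha$ from $\beta$. In each of them, choose $\gamma\neq\alpha$ in the block of $\alpha$. Then $\gamma\in D(\alpha,\beta)$, and by the claim no point is chosen more than $\lambda$ times. Thus
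\[
|D(\alpha,\beta)|\geq\frac{|U|-\lambda}{\lambda}\geq\frac{n}{11\lambda}.
\]
The probability that $b=\lceil16\lambda^2\rceil$ independent random points miss one of these sets is at most $n^2e^{-b/(11\lambda)}<1$. So some $b$ points meet all of them, and only the identity of $H$ fixes these points. Therefore $|H|\leq n^b$, which gives $n/10\leq\lambda\lceil16\lambda^2\rceil$. This is false for $n\geq2^{21}$.
\end{proof}

\section{Intransitive maximal parabolic subgroups}\label{intransitive}

This section is devoted to the following result.

\begin{proposition}\label{propintrans}
Let $n\geq 9$ and let $\Gamma=(A_n,S)$ be a C-group of rank $r$ whose maximal parabolic subgroups are all intransitive. Then $r\leq 3(n-1)/4$.
\end{proposition}

We may assume that $r>n/2$. Let $\G$ be the permutation representation graph of $\Gamma$, with vertex set $\Omega$. An $x$-edge is \emph{crossing} if its ends lie in different $\Gamma_x$-orbits. Every generator has a crossing edge, and such an edge belongs to no other generator.

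We call $x$ a \emph{split} if it has exactly one crossing edge. We then write $t_x$ both for this edge and for the corresponding transposition, and put $x=t_x\tau_x$. As $x$ is even, $\tau_x$ is an involution. The edge $t_x$ is a bridge of $\G$ joining the two orbits of $\Gamma_x$, which we call the \emph{sides} of $x$. The permutation $\tau_x$ preserves the orbits of $\Gamma_y$ for every $y\in S$. Since $t_x$ is the only $x$-edge between the sides, we have the following.
\begin{itemize}
\item[($\dagger$)] A permutation that preserves each side of $x$ and commutes with $x$ fixes both ends of $t_x$ and commutes with $\tau_x$.
\end{itemize}

We first cut off some parts of $\G$ that are controlled by Lemma~\ref{trans}. We then count the generators in the remaining part by a minimal counterexample argument.

\subsection{Branches}

A side $B$ of a split $x$ is \emph{poor} if the group induced by $\Gamma_x$ on $B$ does not contain $\Alt(B)$.

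\begin{lemma}\label{sides}
If a split $x$ has no poor side, then both its sides are full for $\Gamma_x$.
\end{lemma}
\begin{proof}
Let the sides be $A$ and $B$, with $|A|\geq|B|$, so that $|A|\geq5$. If $\Gamma_x$ were faithful on $B$, Theorem~\ref{chains} would give $r\leq|B|\leq n/2$. So the kernel on $B$ is nontrivial, and it therefore contains $\Alt(A)$. The group induced on $B$ is generated by involutions, so it is symmetric if $|B|\leq4$. In all cases its derived subgroup is $\Alt(B)$. Thus the derived subgroup of $\Gamma_x$ induces $\Alt(B)$ on $B$ and even permutations on $A$. It follows that $\Alt(B)\leq\Gamma_x$.
\end{proof}

We define splits $w_1,\ldots,w_k$ and sets $B_1,\ldots,B_k$, called \emph{branches}, as follows. Consider the splits whose crossing edge is disjoint from $B_1\cup\dots\cup B_{j-1}$. If none has a poor side, we stop. Otherwise $B_j$ is a largest poor side of such a split, and $w_j$ is that split. Write $t_{w_j}=\{b_j,c_j\}$ with $b_j\in B_j$, and let $Y$ be the set of points in no branch.

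The branches are disjoint. Indeed, for $i<j$ the connected set $B_i$ misses $t_{w_j}$, so it lies in one side of $w_j$. This side is not $B_j$, by the maximality of $|B_i|$. The only edge leaving $B_j$ is $t_{w_j}$. Hence every $c_j$ lies in $Y$, and $\G$ induces a connected graph on $Y$.

Let $X_j$ be the set of splits $x$ with $c_j\in t_x\subseteq Y$. By Lemma~\ref{trans}, there is a set $L_j\subseteq S\setminus\{w_j\}$ that generates a group transitive on $B_j$, with $|L_j|\leq 3|B_j|/4-1$. If some element of $X_j$ acts nontrivially on $B_j$, we choose $L_j$ to contain such an element.

Let $L$ consist of the elements of all the $L_j$, of all the $w_j$, and of one element of $X_j$ for each $j$ such that $X_j\neq\emptyset$ and $w_j\in L_1\cup\dots\cup L_k$. Then
\begin{equation}\label{Lbound}
|L|\leq\sum_j(|L_j|+1)\leq\tfrac34(n-|Y|),
\end{equation}
and these choices ensure the following.
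\begin{itemize}
\item[($\ddagger$)] If $X_j$ is nonempty and disjoint from $L$, then $w_j\notin L_1\cup\dots\cup L_k$ and every element of $X_j$ acts trivially on $B_j$.
\end{itemize}

Put $R=S\setminus L$, and let $J$ be the set of splits in $R$. For $x\in R$, each branch lies in a single $\Gamma_x$-orbit, so the crossing edges of $x$ lie in $Y$. By Lemma~\ref{sides}, both sides of every $x\in J$ are full for $\Gamma_x$.

\subsection{Commuting relations}

\begin{lemma}\label{commute}
\leavevmode
\begin{enumerate}
\item Let $X\subseteq J$ and $z\in S\setminus X$. Let $h\theta\in\gen X$, where $h$ commutes with $z$ and $\theta$ preserves each side of every element of $X$. Then $\theta$ commutes with $z$.
\item If $x\in J$ and $z\in S$ fixes both ends of $t_x$, then $z$ commutes with $\tau_x$.
\item Let $x,y\in J$ be distinct, with $t_x=\{p,q\}$ and $t_y=\{p,q'\}$. Suppose that $x$ fixes $q'$ and $y$ fixes $q$. Then $(\tau_x\tau_y)^3=1$, and $\tau_x\tau_y\tau_x$ commutes with every $z\in S$ fixing $q$ and $q'$.
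\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $g=[h\theta,z]=[\theta,z]$ belongs to $\gen{X\cup\{z\}}$. For $x\in X$, both $\theta$ and $z$ preserve the sides of $x$. So $g$ is even on each side, and $g\in\Gamma_x$. The intersection property gives $g\in\gen z$. As $g=z$ would mean $\theta^{-1}z\theta=1$, we have $g=1$.

(2) Apply (1) to $x=t_x\tau_x$.

(3) The last assertion is (1) applied to $xyx=(q\,q')\,\tau_x\tau_y\tau_x$. Let $\eta=(xy)^3=(\tau_x\tau_y)^3$. By (1) with $h=1$, it commutes with every generator other than $x$ and $y$. Its square is even on the sides of $x$ and of $y$, so $\eta^2\in\Gamma_x\cap\Gamma_y\cap\gen{x,y}=1$. Hence $\eta$ is central in the dihedral group $\gen{x,y}$, and so in $A_n$. Thus $\eta=1$.
\end{proof}

Delete from $\G$ the edges $t_x$, $x\in J$, and call the resulting components \emph{pieces}. Each piece is preserved by the generators outside $J$ and by all $\tau_x$ with $x\in J$. For each piece $F$ we have
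\begin{equation}\label{piece}
\Alt(F)\leq\bigcap_{x\in J}\Gamma_x=\gen{S\setminus J}.
\end{equation}
A \emph{doublet} is a piece of size two that is moved by $\tau_x$ for some $x\in J$. A doublet lies in $Y$, is a bridge of $\G$, and is not a crossing edge. It meets $t_y$ for at least one $y\in J$.

\subsection{Reduction to a minimal set of generators}

For $K\subseteq R$ we define a simple graph $\G_K$ on $Y$. A doublet is an edge of $\G_K$ if and only if it meets $t_y$ for some $y\in K\cap J$. Any other pair of points of $Y$ is an edge if and only if it is a $z$-edge for some $z\in K\cup L$. The graph $\G_R$ is connected. Put
\[
\varphi(K)=\sum_C(3|C|-4)-4|K|,
\]
where $C$ runs over the nontrivial components of $\G_K$. We shall prove that $\varphi(R)\geq0$.

Let $x\in K\cap J$. We call $x$ a \emph{leaf} of $K$ if some end of $t_x$ has degree one in $\G_K$. We call $x$ an \emph{owner} in $K$ if some doublet meets $t_x$ and meets no other $t_y$ with $y\in K\cap J$. Both properties persist when other generators are deleted from $K$.

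\begin{lemma}\label{delete}
Let $z\in K$. Suppose that $z\notin J$, or $z$ is an owner, or $z$ is not a leaf. Then $\varphi(K\setminus\{z\})\leq\varphi(K)$.
\end{lemma}
\begin{proof}
Each edge of $\G_{K\setminus\{z\}}$ lies in a $\Gamma_z$-orbit. So deleting $z$ increases the number of components by some $m\geq1$. If the number of nontrivial components decreases by $d$, then $d\leq m$ and
\[
\varphi(K)-\varphi(K\setminus\{z\})=3m-4-d.
\]
This is nonnegative if $m\geq2$. That covers the owners, since two bridges are deleted with an owner.

Let $m=1$. It suffices to show that both new components are nontrivial, for then $d=-1$. If $z\notin J$, they are joined by two disjoint crossing $z$-edges. If $z\in J$ is neither a leaf nor an owner, each end of $t_z$ lies on an edge of $\G_{K\setminus\{z\}}$.
\end{proof}

A \emph{guard} of $x\in K\cap J$ is an element $z\in K\cup L$ satisfying one of the following conditions:
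\begin{itemize}
\item[(G1)] $z$ does not commute with $\tau_x$, and either $z\notin J$ or $z$ is a leaf of $K$;
\item[(G2)] $z\in J$ and $t_z$ meets a doublet moved by $\tau_x$.
\end{itemize}
By ($\dagger$), a guard of the second kind also fails to commute with $\tau_x$. A guard of $x$ remains one when other generators are deleted from $K$.

We call $K$ \emph{admissible} if every element of $K\cap J$ is an owner or has a guard. The set $R$ is admissible. Indeed, for $x\in J$ the involution $\tau_x$ acts nontrivially on some piece $F$. If $|F|\geq3$, then $\tau_x$ does not centralise $\Alt(F)$, and~\eqref{piece} gives a guard outside $J$. If $|F|=2$, there is a guard satisfying (G2).

Suppose from now on that $\varphi(R)<0$. Let $K$ be a smallest admissible set with $\varphi(K)<0$. Let $\Lambda$ be the set of elements of $K\cap J$ that are not owners, and put $Z=K\setminus\Lambda$.

\begin{lemma}\label{minimal}
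Every element of $\Lambda$ is a leaf. Every $z\in Z$ is the only guard of some $x(z)\in\Lambda$.
\end{lemma}
\begin{proof}
If Lemma~\ref{delete} applies to $z\in K$, then $K\setminus\{z\}$ is not admissible. So $z$ is the only guard of some $x\in\Lambda$. This proves the second statement.

If $z\in\Lambda$ is not a leaf, the same argument applies, and $z$ must guard $x$ by (G2), through some doublet. Any other $y\in K\cap J$ with $t_y$ meeting this doublet would also guard $x$. Hence $z$ is an owner, a contradiction.
\end{proof}

\subsection{Counting the leaves}

For $x\in\Lambda$ write $t_x=\{p_x,q_x\}$, where $q_x$ has degree one in $\G_K$. If an end $q$ of $t_x$ has degree one, it lies in no doublet. It is then fixed by all elements of $K\cup L$ other than $x$ and the $w_j$ with $c_j=q$. Let $V$ be $Y$ with the points $q_x$ removed, and put $v_C=|C\cap V|$. Then
\begin{equation}\label{phi}
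\varphi(K)=\sum_C(3v_C-4)-|\Lambda|-4|Z|.
\end{equation}

Form as many disjoint \emph{pairs} $\{x,y\}\subseteq\Lambda$ with $p_x=p_y$ as possible, and call the remaining elements of $\Lambda$ \emph{single}. The points $p_x$ of the single elements are distinct. A single element $x$ is \emph{isolated} if $t_x$ is a component of $\G_K$. An \emph{item} is an element of $Z$, a pair, or an isolated element. To each item $e$ we attach an involution $\theta_e$ and a set $T_e$ of generators:
\[
\begin{array}{lll}
e=z\in Z: & \theta_e=\tau_{x(z)}, & T_e=\{z\};\\[2pt]
e=\{x,y\}: & \theta_e=\tau_x\tau_y\tau_x,\quad & T_e=\{x,y\}\cup\{w_j: c_j\in\{q_x,q_y\}\};\\[2pt]
e=x\text{ isolated}:\quad & \theta_e=\tau_x, & T_e=\{w_j:c_j\in t_x\}.
\end{array}
\]
The sets $T_e$ are pairwise disjoint. Each $\theta_e$ preserves all pieces and all branches, and fixes all the points $q_x$.

\begin{lemma}\label{theta}
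\leavevmode
\begin{enumerate}
\item $\theta_e$ commutes with every element of $(K\cup L)\setminus T_e$, with one possible exception: if $e\in Z$, it need not commute with the owners that are not leaves.
\item The $\theta_e$ commute with one another, and fix $p_x$ for every single $x$.
\item Each $\theta_e$ fixes every $c_j$ and acts trivially on every $B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $e\in Z$ this follows from Lemma~\ref{minimal} and (G1). For the other items it is Lemma~\ref{commute}(2) or (3).

(2) By (1), $\theta_e$ commutes with every $x\in\Lambda\setminus T_e$. By ($\dagger$), it fixes $p_x$ and commutes with $\tau_x$ for these $x$. If $e$ is not a pair, this applies to all $x\in\Lambda$, so $\theta_e$ commutes with every $\theta_{e'}$. Two different pairs are disjoint, so their involutions commute as well.

(3) Suppose that $w_l\in T_e$. Then $c_l$ is an end of degree one of $t_x$, where $x$ equals or belongs to $e$. So $x\in X_l$ and $X_l\cap L=\emptyset$. By ($\ddagger$), $w_l$ lies in no $L_j$, and $\tau_x$ is trivial on $B_l$. Now $\theta_e$ is conjugate to $\tau_x$ by a permutation preserving $B_l$; for a pair, this is because $(\tau_x\tau_y)^3=1$. Hence $\theta_e$ is trivial on $B_l$. It also fixes $c_l$.

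We have also shown that $T_e$ meets no $L_j$. So $\theta_e$ centralises each $\gen{L_j}$, which is transitive on $B_j$. If $w_j\notin T_e$, then $\theta_e$ fixes $b_j$ and $c_j$ by ($\dagger$). It is therefore trivial on $B_j$.
\end{proof}

Call a doublet \emph{absent} if it is not an edge of $\G_K$. An absent doublet consists of two isolated vertices of $\G_K$, and it is preserved by all of $K\cup L$. Every component of $\G_K$ outside the absent doublets is preserved by the elements of $K$, by the $\tau_x$ with $x\in\Lambda$, and by the $\tau_{w_j}$.

\begin{lemma}\label{independent}
For each item $e$ there is a component $C(e)$ of $\G_K$, with $v_{C(e)}\geq3$, on which $\theta_e$ is not a product of the involutions $\theta_{e'}$, $e'\neq e$.
\end{lemma}
\begin{proof}
Suppose first that $e=z$ is an owner and not a leaf. Then $z$ guards $x(z)$ by (G2), so $\theta_z$ moves a doublet $F$ meeting $t_z$. No other $\theta_{e'}$ moves $F$. For $e'\in Z$, this is because $z$ is not a guard of $x(e')$. For the other items it follows from Lemma~\ref{theta}(1) and ($\dagger$). Take for $C(e)$ the component containing $F\cup t_z$, which is a set of three points of $V$.

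In the other cases we find a permutation $\pi$ that commutes with every $\theta_{e'}$, $e'\neq e$, but not with $\theta_e$.
\begin{itemize}
\item If $e=z\in Z$, take $\pi=z$.
\item If $e=\{x,y\}$ and $\tau_x\neq\tau_y$, take $\pi=\tau_x$. It does not commute with $\theta_e$, as $\tau_x\tau_y$ has order $3$.
\item Otherwise $\theta_e=\tau_x$, where $x$ equals or belongs to $e$, and $\theta_e$ commutes with all of $\Lambda$. A guard of $x$ lies in $T_e$, so it is some $w_j$. Take $\pi=\tau_{w_j}$. It does not commute with $\theta_e$, since $t_{w_j}$ does by Lemma~\ref{theta}(3).
\end{itemize}
In each case $\pi$ commutes with the other $\theta_{e'}$ by Lemma~\ref{theta}(1) and ($\dagger$). It also preserves the branches and fixes all the points $q_x$. The permutations $\pi$ and $\theta_e$ commute on the branches and on the absent doublets. So they fail to commute on $C\cap V$ for some other component $C$. Then $v_C\geq3$, and we take $C(e)=C$.
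\end{proof}

\begin{proof}[Proof of Proposition~\ref{propintrans}]
For a nontrivial component $C$, let $s_C$ be the number of single elements $x$ with $t_x\subseteq C$. Let $k_C$ be the number of items $e$ with $C(e)=C$. If $v_C=1$, then $3v_C-4-s_C\geq-2$, and $C$ contains the edges of a pair or of an isolated element. Each pair also contributes $2$ to $|\Lambda|$. So~\eqref{phi} gives
\begin{equation}\label{last}
\varphi(K)\geq\sum_{v_C\geq2}(3v_C-4-s_C-4k_C).
\end{equation}

By Lemmas~\ref{theta} and~\ref{independent}, the $\theta_e$ with $C(e)=C$ induce on $C$ an elementary abelian group of order $2^{k_C}$. Such a group moves at least $2k_C$ points, since it induces a group of order $2^i$ on an orbit of size $2^i\geq2i$. These points lie in $V$, and none is the point $p_x$ of a single element. Hence $s_C\leq v_C-2k_C$, and the term of $C$ in~\eqref{last} is at least $2(v_C-k_C-2)$. This is nonnegative, because $v_C\geq2$ if $k_C=0$, $v_C\geq3$ if $k_C=1$, and $v_C\geq2k_C\geq k_C+2$ if $k_C\geq2$. Thus $\varphi(K)\geq0$, a contradiction.

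We conclude that $\varphi(R)\geq0$. As $\G_R$ is connected, this gives $4|R|\leq3|Y|-4$ if $|Y|\geq2$, and $R=\emptyset$ if $|Y|=1$. In both cases $|R|\leq\frac34(|Y|-1)$. Adding~\eqref{Lbound}, we obtain $r\leq\frac34(n-1)$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{hyper}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Proposition~\ref{lower}. The upper bound follows from Propositions~\ref{proptrans} and~\ref{propintrans}. If $n=8t+1-u$ with $0\leq u\leq7$, the two bounds are $6t-u$ and $6t-\lceil3u/4\rceil$. They are equal for $u\leq3$ and differ by one for $u\geq4$.
\end{proof}

We turn to Theorem~\ref{hyper}. Take points $u_0,\ldots,u_t$ and disjoint copies $B_1,\ldots,B_t$ of $\{\pm1,\pm2,\pm3\}$, so that $n=7t+1$. Arrange them in the order $u_0,B_1,u_1,\ldots,B_t,u_t$. Let $U_s^-$ and $U_s^+$ be the sets of points before and after $B_s$. Let $S$ consist of the following $4t$ involutions, in which numbers denote points of $B_s$:
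\begin{gather*}
a_s=(1,2)(-1,-2),\qquad b_s=(1,-2)(-1,2),\\
d_s=(2,3)(-2,-3),\qquad w_s=(u_{s-1},1)(3,u_s).
\end{gather*}
$$\xymatrix{
*+[F]{u_{s-1}}\ar@{-}[r]^-{w_s} & *+[F]{1}\ar@{-}[r]^{a_s}\ar@{-}[d]_{b_s} & *+[F]{2}\ar@{-}[r]^{d_s}\ar@{-}[d]^{b_s} & *+[F]{3}\ar@{-}[r]^{w_s} & *+[F]{u_s}\\
*+[F]{-3}\ar@{-}[r]_{d_s} & *+[F]{-2}\ar@{-}[r]_{a_s} & *+[F]{-1} &&}$$

The group $W_s=\gen{a_s,b_s,d_s}$ is the symmetry group of a tetrahedron whose edges are the points of $B_s$. Its vertices are the triples $\{\pm1,\pm2,\pm3\}$ with an odd number of minus signs, and its faces are those with an even number. An edge is incident with the triples containing it, and a vertex with the faces sharing two points with it. The involutions $b_s,d_s,a_s$ are the distinguished generators for the chamber formed by $\{-1,-2,-3\}$, $-3$ and $\{1,-2,-3\}$.

To each generator we attach one or two sets:
\begin{gather*}
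\A(a_s)=\{U_s^-\cup\{1,-2,-3\}\},\qquad \A(b_s)=\{\{-1,-2,-3\}\},\\
\A(d_s)=\{\{-3\},\ \{3\}\cup U_s^+\},\qquad \A(w_s)=\{U_s^-,\ U_s^+\}.
\end{gather*}
Let $N_x$ be the subgroup of $S_n$ preserving each set in $\A(x)$. When $x=w_s$, we also require its elements to induce elements of $W_s$ on $B_s$. Let $M_x$ be the group of even elements of $N_x$, where for $x=w_s$ we also require them to be even on $U_s^-$. Every generator other than $x$ lies in $M_x$. If some of the $B_s$ are removed from the above arrangement, we call the remaining intervals \emph{segments}.

\begin{lemma}\label{chainC}
The subgroups $M_x$ satisfy~\eqref{crit}. In particular, $(A_n,S)$ is a C-group of rank $4t$.
\end{lemma}
\begin{proof}
Let $K\subseteq S$, and let $g\in M_x$ for all $x\notin K$. Remove the $B_s$ with $w_s\notin K$. On such a $B_s$, the element $g$ induces a symmetry of the tetrahedron fixing the parts of the chamber whose generators are not in $K$. This symmetry lies in $\gen K$.

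Moreover, $g$ preserves each segment and is even on it. A shortest path between two points uses an $x$-edge only if some set of $\A(x)$ separates them. So $g$ preserves the orbits of $\gen K$ in each segment.

We apply Lemma~\ref{young}(2) to the elements of $K$ supported in a segment with more than one point. As hubs we take the orbits of the points $u_s$ of the segment. If the support of $w_s$ meets that of another generator, it does so in exactly one point. So the hubs are full. Each of $a_s,b_s,d_s$ has an edge meeting a $w_s$-edge, and $w_s$ has edges at $u_{s-1}$ and $u_s$. The other hypotheses therefore hold, and the restriction of $g$ to the segment lies in $\gen K$. Hence $g\in\gen K$.
\end{proof}

\begin{lemma}\label{chainFT}
The group $A_n$ is flag-transitive on the cosets of the subgroups $M_x$.
\end{lemma}
\begin{proof}
Let $T\subseteq S$, and suppose that the cosets $M_xg_x$, $x\in T$, meet pairwise. We first find $g\in S_n$ lying in every $N_xg_x$, and then correct its signs.

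Let $\A$ be the union of the families $\A(x)$, $x\in T$. For $A\in\A(x)$ put $A'=Ag_x$. Then $|A'|=|A|$ and $|A'\cap C'|=|A\cap C|$ for all $A,C\in\A$. Say that two sets \emph{cross} if they divide the set of points into four nonempty parts. The only sets in $\A$ that cross are those attached to $a_s$ and $b_s$ for the same $s$. Every other set of $\A$, or its complement, lies in one of their four parts. These inclusions are detected by the intersection numbers, so they also hold for the primed sets.

Replace each crossing pair by its four parts, and complement sets where necessary. We obtain a family in which any two sets are nested or disjoint. The primed family has the same sizes, inclusions and disjointness relations. Hence there is $g\in S_n$ with $Ag=A'$ for all $A\in\A$.

Let $w_s\in T$. The coset of each $x\in T\cap\{a_s,b_s,d_s\}$ meets $M_{w_s}g_{w_s}$. So its sets $A'$, transported by $g_{w_s}^{-1}$ and intersected with $B_s$, define an element of the tetrahedron. By the intersection numbers, these elements are pairwise incident. Some $h\in W_s$ therefore maps the corresponding parts of the base chamber to them. Redefine $g$ on $B_s$ to agree with $hg_{w_s}$. The sets attached to other generators contain or miss $B_s$, so they are unaffected. After doing this for all $w_s\in T$, we have $g\in N_xg_x$ for all $x\in T$.

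It remains to make $g$ even, and to make $gg_{w_s}^{-1}$ even on $U_s^-$ for each $w_s\in T$. Remove the $B_s$ with $w_s\in T$. We treat the segments in order, using the segment just before $B_s$ for the condition on $U_s^-$, and the last segment for the sign of $g$. A segment with more than one point contains the first edge of some $w_i\notin T$. The corresponding transposition lies in $N_x$ for all $x\in T$. Multiplying $g$ by it on the left changes the required sign and does not disturb the earlier conditions.

For a segment with one point, the condition holds automatically. This is clear for $\{u_0\}$. For $\{u_s\}$ with $0<s<t$, choose $g'\in M_{w_s}g_{w_s}\cap M_{w_{s+1}}g_{w_{s+1}}$. Then $gg'^{-1}$ is even on $U_s^-$ by the previous step, is even on $B_s$, and fixes $u_s$. So it is even on $U_{s+1}^-$, as required. For $\{u_t\}$, the same argument with $g'=g_{w_t}$ shows that $g$ is even. We end with an element of all the cosets $M_xg_x$.
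\end{proof}

Theorem~\ref{hyper} now follows from Lemmas~\ref{chainC} and~\ref{chainFT} and Proposition~\ref{FT}.

\begin{thebibliography}{99}

\bibitem{AFS} J. Anzanello, M. E. Fernandes and P. Spiga, The maximal rank of a string group generated by involutions for alternating groups, \emph{J. Group Theory} (2026), doi:10.1515/jgth-2025-0080.

\bibitem{Ba} L. Babai, On the order of uniprimitive permutation groups, \emph{Ann. of Math.} 113 (1981), 553--568.

\bibitem{BL} F. Buekenhout and D. Leemans, On the list of finite primitive permutation groups of degree $\leq 50$, \emph{J. Symbolic Comput.} 22 (1996), 215--225.

\bibitem{CC} P. J. Cameron and P. Cara, Independent generating sets and geometries for symmetric groups, \emph{J. Algebra} 258 (2002), 641--650.

\bibitem{CFL} P. J. Cameron, M. E. Fernandes and D. Leemans, The number of string C-groups of high rank, \emph{Adv. Math.} 453 (2024), 109832.

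\bibitem{CFLM} P. J. Cameron, M. E. Fernandes, D. Leemans and M. Mixer, Highest rank of a polytope for $A_n$, \emph{Proc. London Math. Soc.} 115 (2017), 135--176.

\bibitem{CST} P. J. Cameron, R. Solomon and A. Turull, Chains of subgroups in symmetric groups, \emph{J. Algebra} 127 (1989), 340--352.

\bibitem{FL1} M. E. Fernandes and D. Leemans, Polytopes of high rank for the symmetric groups, \emph{Adv. Math.} 228 (2011), 3207--3222.

\bibitem{FL2} M. E. Fernandes and D. Leemans, C-groups of high rank for the symmetric groups, \emph{J. Algebra} 508 (2018), 196--218; arXiv:1510.08990.

\bibitem{FLM1} M. E. Fernandes, D. Leemans and M. Mixer, All alternating groups $A_n$ with $n\geq12$ have polytopes of rank $\lfloor\frac{n-1}{2}\rfloor$, \emph{SIAM J. Discrete Math.} 26 (2012), 482--498.

\bibitem{FLM2} M. E. Fernandes, D. Leemans and M. Mixer, Extension of the classification of high rank polytopes, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8833--8857.

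\bibitem{FLW} M. E. Fernandes, D. Leemans and A. I. Weiss, Highly symmetric hypertopes, \emph{Aequationes Math.} 90 (2016), 1045--1067.

\bibitem{Ma} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Ng} M. Nguyen, Irredundant generating sets and dimension-like invariants of the finite group, arXiv:1712.03923.

\bibitem{Wh} J. Whiston, Maximal independent generating sets of the symmetric group, \emph{J. Algebra} 232 (2000), 255--268.

\end{thebibliography}

\end{document}
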